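\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Open problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\Pin}{P_{\mathrm{int}}}
\newcommand{\Pex}{P_{\mathrm{ext}}}

\title{The Kohler-Jobin inequality for the $p$-Laplacian\\ with Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\ge2$, $p>1$ and $\beta>0$. We prove that, among bounded Lipschitz open subsets of $\R^n$ with given Robin $p$-torsional rigidity, the first Robin eigenvalue of the $p$-Laplacian is minimized by balls, and only by balls. This extends the Kohler-Jobin inequality to Robin boundary conditions, strengthens the Bossel--Daners inequality, and appears to be new even for the Laplacian in the plane. We also prove a quantitative version with the optimal exponent. As a consequence, the ball minimizes $\lambda(\Omega)T(\Omega)^\gamma$ among sets of given measure exactly when $\gamma\le (p-1)/(n(p-1)+1)$. The proof rests on a new differential inequality of Talenti type, which remains effective on the superlevel sets that reach the boundary.
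\end{abstract}

\section{Introduction}

P\'olya and Szeg\H{o} \cite{PS} conjectured that the disk has the lowest Dirichlet eigenvalue among plane domains with given torsional rigidity. Kohler-Jobin \cite{KJ1,KJ2} proved this by means of a rearrangement which prescribes the torsion of the superlevel sets instead of their measure. Together with the Saint-Venant inequality, her theorem implies the Faber--Krahn inequality. It was extended to the $p$-Laplacian by Brasco \cite{Br}; for recent developments see \cite{CFMW}.

For Robin boundary conditions, symmetrization is harder, because the solutions are not constant on the boundary. The Faber--Krahn inequality is due to Bossel \cite{Bo} and Daners \cite{Da} for $p=2$, and to Bucur--Daners \cite{BD} and Dai--Fu \cite{DF} for general $p$. The Saint-Venant inequality was obtained by Bucur and Giacomini \cite{BG} through a free discontinuity problem. Alvino, Nitsch and Trombetti \cite{ANT} then showed that Talenti's method \cite{Ta} yields comparison results in Lorentz norms for the Robin Poisson problem. Their results were extended to the $p$-Laplacian in \cite{AGM}, and Masiello and Paoli \cite{MP} characterized the case of equality. Quantitative versions can be found in \cite{BFNT,ABCMP}.

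All these Robin results compare a set with the ball of the same measure. Bounds relating the Robin torsion and the Robin eigenvalue are studied in \cite{vdBB,BCS}. In particular, for $p=2$, Buttazzo, Cito and Solombrino \cite{BCS} consider the product of the eigenvalue and a power of the torsional rigidity under a measure constraint. They find the threshold exponent for a positive lower bound and show that it is smaller than the Dirichlet one. As far as we know, the Robin counterpart of the Kohler-Jobin theorem has remained open, even for $n=p=2$. Here we prove it, in the setting of \cite{AGM,MP}.

Fix $n\ge2$, $p\in(1,+\infty)$ and $\beta>0$. For a bounded Lipschitz open set $\Omega\subset\R^n$, not necessarily connected, and $w\in W^{1,p}(\Omega)$, let
\[
\mathcal E(w)=\int_\Omega|\nabla w|^p\,dx+\beta\int_{\partial\Omega}|w|^p\,d\Hn .
\]
The first Robin eigenvalue $\lambda(\Omega)$ and the Robin torsional rigidity $T(\Omega)$ are defined by
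\begin{equation}\label{def}
\lambda(\Omega)=\min_{w\ne0}\frac{\mathcal E(w)}{\int_\Omega|w|^p\,dx},
\qquad
T(\Omega)^{p-1}=\max_{w\ne0}\frac{\left(\int_\Omega|w|\,dx\right)^p}{\mathcal E(w)} .
\end{equation}
Equivalently, $T(\Omega)$ is the integral of the solution to
\begin{equation}\label{torsion}
\begin{cases}
-\Delta_pw=1&\text{in }\Omega,\\[.5ex]
|\nabla w|^{p-2}\dfrac{\partial w}{\partial\nu}+\beta|w|^{p-2}w=0&\text{on }\partial\Omega .
\end{cases}
\end{equation}
Our main result is the following.

\begin{theorem}\label{th1}
Let $\Omega\subset\R^n$ be a bounded Lipschitz open set and let $B$ be a ball such that $T(B)=T(\Omega)$. Then
\[
\lambda(\Omega)\ge\lambda(B),
\]
and equality holds if and only if $\Omega$ is a translate of $B$.
\end{theorem}

On balls, $\lambda$ decreases and $T$ increases with the radius. Theorem \ref{th1} therefore also says that the ball has the least torsional rigidity among sets with given eigenvalue. In this form it admits a sharp remainder term.

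\begin{theorem}\label{th2}
For every $b>0$ there exists $c=c(n,p,b)>0$ with the following property. If $\Omega$ is a bounded Lipschitz open set, $\lambda(B_R)=\lambda(\Omega)$ and $\beta R^{p-1}\le b$, then
\begin{equation}\label{stab}
\frac{T(\Omega)}{T(B_R)}-1\ \ge\ c\,\inf_{x\in\R^n}\left(\frac{|B_R(x)\setminus\Omega|}{|B_R|}\right)^2 .
\end{equation}
\end{theorem}

The exponent $2$ cannot be lowered, and $B_R(x)\setminus\Omega$ cannot be replaced by the symmetric difference (Remark \ref{sharp}).

We can then solve the minimization problem considered in \cite{BCS}, for every $p$. Let $\Omega^\sharp$ be the ball centered at the origin with $|\Omega^\sharp|=|\Omega|$, and let $\alpha(\Omega)=\min_x|\Omega\,\triangle\,(x+\Omega^\sharp)|/|\Omega|$ be the Fraenkel asymmetry.

\begin{theorem}\label{th3}
Let $\gamma_*=\dfrac{p-1}{n(p-1)+1}$. If $0<\gamma\le\gamma_*$, then every bounded Lipschitz open set satisfies
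\[
\lambda(\Omega)T(\Omega)^\gamma\ \ge\ \lambda(\Omega^\sharp)T(\Omega^\sharp)^\gamma\,\bigl(1+c\,\alpha(\Omega)^2\bigr),
\]
where $c>0$ depends only on $n,p,\beta,\gamma$ and $|\Omega|$. If $\gamma>\gamma_*$, the infimum of $\lambda(\Omega)T(\Omega)^\gamma$ among sets of given measure is zero.
\end{theorem}

Let us describe the proof of Theorem \ref{th1}. Following Kohler-Jobin, we bound $T(\Omega)$ from below with a test function that has the same level sets as the first eigenfunction $u$. The bound depends only on the distribution function $\mu$ of $u$. In the Dirichlet case, the isoperimetric inequality controls $\mu'$ at almost every level. In the Robin case it does not, since the part of $\partial\{u>t\}$ lying on $\partial\Omega$ does not contribute to $\mu'$. The resulting boundary term is handled in \cite{ANT,AGM,MP} by an integration in $t$.

The new step is to absorb this term in the level itself. We replace $t$ by a corrected level $\theta(t)\ge t$, defined by an algebraic equation involving the trace of $u$. The corresponding normalized flux $h$ satisfies a Riccati differential inequality (Proposition \ref{riccati}). As in the Bossel--Daners method, the model for $h$ is the function $(|\nabla v|/v)^{p-1}$, where $v$ is the radial eigenfunction. We then match each superlevel set of $u$ with the ball having the same value of $h$. Contact with the boundary lowers the rate at which torsion is accumulated, but it slows down the growth of $h$ even more (Proposition \ref{compare}).

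Section 2 collects the facts we need on balls and on the level sets of $u$. Theorem \ref{th1} is proved in Section 3, and Theorems \ref{th2} and \ref{th3} in Section 4. The last section contains some remarks and open problems.

\section{Notation and Preliminaries}

We set
\[
m=\frac1{p-1},\qquad p'=\frac p{p-1}=1+m .
\]
We write $B_s(x)$ for the ball of radius $s$ centered at $x$, $B_s=B_s(0)$, $\omega_n=|B_1|$, and $P(E)$ for the perimeter of $E$ in $\R^n$. Boundary values are understood as traces. We use the isoperimetric inequality in the form proved in \cite{FMP}.

\begin{theorem}[Isoperimetric inequality]\label{iso}
There exists $c_n>0$ such that every set $E\subset\R^n$ of finite perimeter with $0<|E|<+\infty$ satisfies
\[
P(E)\ge n\omega_n^{1/n}|E|^{(n-1)/n}\bigl(1+c_n\,\alpha(E)^2\bigr).
\]
\end{theorem}

Replacing $(\Omega,\beta)$ by $(s\Omega,s^{1-p}\beta)$ multiplies $\lambda$ by $s^{-p}$ and $T$ by $s^{n+p'}$. For balls we have
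\begin{equation}\label{lball}
\lambda(B_s)=\min_{w\in W^{1,p}(B_1)\setminus\{0\}}
\frac{s^{-p}\int_{B_1}|\nabla w|^p\,dx+\beta s^{-1}\int_{\partial B_1}|w|^p\,d\Hn}{\int_{B_1}|w|^p\,dx}.
\end{equation}
Thus $s\lambda(B_s)$ is nonincreasing and $s^p\lambda(B_s)$ is nondecreasing. In particular, $\lambda(B_s)$ decreases strictly and continuously from $+\infty$ to $0$. The solution to \eqref{torsion} in $B_s$ is $(s/(n\beta))^m+(s^{p'}-|x|^{p'})/(p'n^m)$, so
\begin{equation}\label{tball}
T(B_s)=\frac{\omega_n}{(n\beta)^m}\,s^{n+m}\,q(s),\qquad q(s)=1+\frac{\beta^ms}{n+p'} .
\end{equation}

Let $R_D=R_D(n,p)$ be the radius of the ball whose first \emph{Dirichlet} eigenvalue is $1$, and let $v$ be a corresponding positive eigenfunction. It is radial and satisfies
\[
s^{n-1}(-v'(s))^{p-1}=\int_0^sv(\tau)^{p-1}\tau^{n-1}\,d\tau .
\]
For $0<s<R_D$ we define
\[
H(s)=\left(\frac{-v'(s)}{v(s)}\right)^{p-1},\qquad
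\zeta(s)=\frac{s}{nH(s)}=\frac{v(s)^{p-1}|B_s|}{\int_{B_s}v^{p-1}\,dx}.
\]
Then $0<\zeta<1$, $\zeta(0^+)=1$, $H(0^+)=0$ and $H(R_D^-)=+\infty$. Differentiation gives the Riccati equation
\begin{equation}\label{ode}
H'(s)=A(s,H(s)),\qquad\text{where}\quad A(s,h)=1+(p-1)h^{p'}-\frac{(n-1)h}{s}.
\end{equation}

\begin{lemma}\label{radial}
For every $s\in(0,R_D)$ we have
\[
\frac{sH'(s)}{H(s)}\ge\zeta(s)^{-m}>1 .
\]
In particular, $H$ is strictly increasing and $\zeta$ is strictly decreasing.
\end{lemma}

\begin{proof}
Let $J=sH'/H$. By \eqref{ode}, $J=n\zeta\,(1+(p-1)H^{p'})-(n-1)$, so $J(0^+)=1$. Since $s\zeta'=(1-J)\zeta$, we get
\[
sJ'=(1-J)(J+n-1)+p'J\,(J+n-1-n\zeta).
\]
Hence $K=J\zeta^m$ satisfies $K(0^+)=1$ and
\[
sK'=(n-1)(\zeta^m-K)+np'K(1-\zeta).
\]
Observe that $\zeta^m\ge\zeta^{p'}\ge1-p'(1-\zeta)$. Wherever $0<K<1$, we therefore have $\zeta^m-K\ge K(\zeta^m-1)\ge-p'K(1-\zeta)$, and so $K'>0$. It follows that $K$ cannot go below $1$.
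\end{proof}

By Lemma \ref{radial} there is a unique $R\in(0,R_D)$ such that
\begin{equation}\label{R}
H(R)=\beta .
\end{equation}
The restriction of $v$ to $B_R$ is a Robin eigenfunction with eigenvalue $1$, and it is positive on $\overline{B_R}$. By Picone's inequality \cite{AH}, $\lambda(B_R)=1$.

\medskip
We now turn to a general set. A bounded Lipschitz open set has finitely many components. Its eigenvalue is the least of their eigenvalues, and its torsional rigidity is the sum of theirs. In view of this and of the scaling above, we work under the assumption
\begin{equation}\label{norm}
\Omega\text{ is connected and }\lambda(\Omega)=1=\lambda(B_R).
\end{equation}
Let $u\ge0$ be a first eigenfunction of $\Omega$, so that
\begin{equation}\label{weak}
\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dx+\beta\int_{\partial\Omega}u^{p-1}\varphi\,d\Hn=\int_\Omega u^{p-1}\varphi\,dx
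\qquad\forall\varphi\in W^{1,p}(\Omega).
\end{equation}
It is standard that $u$ is bounded, of class $C^1$ in $\Omega$, and positive in $\Omega$ (see \cite{DD,To,Va}). By a theorem of Lou \cite{Lou}, if $-\Delta_pu=f$ with $f$ bounded, then $f=0$ almost everywhere on $\{\nabla u=0\}$. Hence
\begin{equation}\label{crit}
|\{x\in\Omega:\nabla u(x)=0\}|=0 .
\end{equation}

Let $u_M=\sup_\Omega u$. For $0\le t<u_M$ we set $U_t=\{x\in\Omega:u(x)>t\}$ and
\begin{align*}
\mu(t)&=|U_t|=\omega_nr(t)^n, & I(t)&=n\omega_nr(t)^{n-1},\\
\Pin(t)&=\Hn(\Omega\cap\{u=t\}), & \Pex(t)&=\Hn(\partial\Omega\cap\{u>t\}),\\
F(t)&=\int_{U_t}u^{p-1}\,dx, & D(t)&=\int_{\Omega\cap\{u=t\}}|\nabla u|^{p-1}\,d\Hn,
\end{align*}
\[
Z(t)=\beta\int_{\partial\Omega}\bigl(u^{p-1}-t^{p-1}\bigr)^+\,d\Hn .
\]
We run through the levels downwards, so \emph{a dot always denotes $-d/dt$}. By \eqref{crit} and the coarea formula, $\mu$ is absolutely continuous on $[0,u_M]$, with $\mu(u_M)=0$ and $\dot\mu=\int_{\Omega\cap\{u=t\}}|\nabla u|^{-1}d\Hn$. The functions $r,I,F,Z$ are absolutely continuous as well, and almost everywhere
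\begin{equation}\label{dots}
\dot\mu=I\dot r\ge0,\qquad \dot I=\frac{n-1}{r}\,I\dot r,\qquad \dot F=t^{p-1}\dot\mu,\qquad \dot Z=(p-1)\beta t^{p-2}\Pex .
\end{equation}
The first three relations below are the usual ingredients of the level set method for Robin problems; compare \cite{ANT,AGM,MP}.

\begin{lemma}\label{levels}
For almost every $t\in(0,u_M)$ we have
\begin{gather}
D+\beta t^{p-1}\Pex+Z=F,\label{flux}\\
\Pin+\Pex=P(U_t)\ge I,\label{per}\\
\Pin^p\le D\,\dot\mu^{\,p-1}.\label{holder}
\end{gather}
Moreover, for every $t\in(0,u_M)$,
\begin{equation}\label{FZ}
F-Z\ge t^{p-1}\mu .
\end{equation}
\end{lemma}

\begin{proof}
Take $\varphi=\min\{(u-t)^+,s\}/s$ in \eqref{weak} and let $s\to0^+$. For almost every $t$ this gives
\begin{equation}\label{flux2}
D(t)+\beta\int_{\partial\Omega\cap\{u>t\}}u^{p-1}\,d\Hn=F(t),
\end{equation}
which is \eqref{flux}. The same function $\varphi$, extended by zero outside $\Omega$, has total variation $\int_\Omega|\nabla\varphi|\,dx+\int_{\partial\Omega}\varphi\,d\Hn$. By the coarea formula in $BV(\R^n)$ (see \cite{AFP}), the functions $P(U_t)$ and $\Pin+\Pex$ thus have the same integral over every interval. Together with Theorem \ref{iso}, this proves \eqref{per}. Inequality \eqref{holder} is H\"older's inequality on the level set.

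Finally, take $\varphi=(1-(t/u)^{p-1})^+$ in \eqref{weak}. This is a nondecreasing Lipschitz function of $u$, so the first integral is nonnegative. The boundary term is $Z$ and the right-hand side is $F-t^{p-1}\mu$, which proves \eqref{FZ}.
\end{proof}

\section{Proof of Theorem \ref{th1}}

The proof has three parts. Lemma \ref{lower} bounds $T(\Omega)$ from below by an integral over the levels of $u$. Proposition \ref{riccati} gives the differential inequality for the normalized flux. Proposition \ref{compare} uses it to compare the integrand with its radial counterpart. We assume \eqref{norm} until the final argument of the section.

Let
\[
g(z)=\frac{z^m(p-z)}{p-1}=p'z^m-mz^{p'},\qquad 0\le z\le1 .
\]
This function is increasing and satisfies $z^m\le g(z)\le1$. We also set
\[
z(t)=\frac{t^{p-1}\mu(t)}{F(t)}\in(0,1]\quad(0<t<u_M),\qquad
\Phi(s)=\int_{B_s}g(\zeta(|x|))\,dx .
\]

\begin{lemma}\label{lower}
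We have
\[
T(\Omega)\ge\int_0^{u_M}g(z)\,\dot\mu\,dt\qquad\text{and}\qquad T(B_R)=\Phi(R).
\]
\end{lemma}

\begin{proof}
The quotient $F/\mu$ is the mean of $u^{p-1}$ on $U_t$, so it is positive and nondecreasing on $[0,u_M)$. Hence
\[
\psi(t)=\int_0^t\left(\frac{\mu(\tau)}{F(\tau)}\right)^md\tau
\]
is Lipschitz continuous. Let $S=\int_0^{u_M}\mu^{p'}F^{-m}\,dt$. Then $\int_\Omega\psi(u)\,dx=\int_0^{u_M}\psi'\mu\,dt=S$. By H\"older's inequality, $\psi(t)^p\le t^{p-1}\int_0^t(\psi')^p\,d\tau$. Using this on $\partial\Omega$, together with the coarea formula and \eqref{flux2}, we find
\[
\mathcal E(\psi(u))\le\int_0^{u_M}\psi'(t)^p\left(D(t)+\beta\int_{\partial\Omega\cap\{u>t\}}u^{p-1}\,d\Hn\right)dt=\int_0^{u_M}(\psi')^pF\,dt=S .
\]
By \eqref{def}, $T(\Omega)\ge S$. Since $\mu^{p'}F^{-m}\to0$ as $t\to u_M$, an integration by parts and \eqref{dots} give
\[
S=\int_0^{u_M}t\left(p'\Bigl(\frac\mu F\Bigr)^m-m\Bigl(\frac\mu F\Bigr)^{p'}t^{p-1}\right)\dot\mu\,dt=\int_0^{u_M}g(z)\,\dot\mu\,dt .
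\]

Now let $\Omega=B_R$ and $u=v$, and put $w=\psi(v)$. Then $|\nabla w|^{p-2}\nabla w=-x/n$. On the boundary, $\beta w^{p-1}=\beta v(R)^{p-1}|B_R|/F(0)=R/n$. Thus $w$ solves \eqref{torsion} and $T(B_R)=S$. Since $z(v(s))=\zeta(s)$, we have $S=\Phi(R)$.
\end{proof}

Next we introduce the absolutely continuous function
\begin{equation}\label{Gamma}
\Gamma(t)=\beta I(t)\,t^p-F(t)\,t+Z(t)\,t .
\end{equation}
From \eqref{dots} and \eqref{flux} we obtain, almost everywhere in $(0,u_M)$,
\[
\dot\Gamma=t^p(\beta\dot I-\dot\mu)-p\beta t^{p-1}(I-\Pex)+D .
\]
By \eqref{per}, this can be written as
\begin{equation}\label{dGamma}
\dot\Gamma=t^p(\beta\dot I-\dot\mu)+p\beta t^{p-1}\bigl(P(U_t)-I\bigr)-\bigl(p\beta t^{p-1}\Pin-D\bigr).
\end{equation}
Since $F/I\le u_M^{p-1}r/n\to0$ as $t\to u_M$, the function $\Gamma$ is positive for $t<u_M$ close to $u_M$. As $\Gamma(0)=0$, there is $t_0\in[0,u_M)$ such that
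\[
\Gamma(t_0)=0,\qquad \Gamma>0\quad\text{in }(t_0,u_M).
\]

\begin{definition}
For $t\in[t_0,u_M)$, the \emph{corrected level} $\theta=\theta(t)$ is the unique positive solution of
\begin{equation}\label{theta}
\beta I(t)\,\theta^p-F(t)\,\theta=\Gamma(t).
\end{equation}
We set
\[
h(t)=\frac{F(t)}{I(t)\,\theta(t)^{p-1}},\qquad \kappa(t)=\frac t{\theta(t)} .
\]
\end{definition}

The left-hand side of \eqref{theta} is negative for $0<\theta<(F/(\beta I))^m$. It vanishes at the right endpoint of this interval, and from there on its derivative in $\theta$ is at least $(p-1)F>0$. So $\theta$ is well defined and, by the implicit function theorem, $\theta,h,\kappa$ are absolutely continuous on compact subintervals of $[t_0,u_M)$. Comparing \eqref{Gamma} with \eqref{theta}, we see that in $(t_0,u_M)$
\begin{equation}\label{kappa}
0<\kappa\le1,\qquad\text{and}\qquad \kappa(t)=1\ \text{ implies }\ Z(t)=0 .
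\end{equation}
Moreover,
\begin{equation}\label{Gh}
\Gamma=\theta^pI\,(\beta-h).
\end{equation}
Since $h\le F/(It^{p-1})$, it follows that
\begin{equation}\label{ends}
0<h<\beta\ \text{ in }(t_0,u_M),\qquad h(t_0)=\beta,\qquad \lim_{t\to u_M}h(t)=0 .
\end{equation}
Finally, \eqref{FZ} gives $\Gamma\le t^pI(\beta-r/n)$. By \eqref{Gh} this means that
\begin{equation}\label{constraint}
0\le(\beta-h)(\kappa^{-p}-1)\le h-\frac rn\qquad\text{in }(t_0,u_M).
\end{equation}

\begin{prop}\label{riccati}
Let $a=\dfrac{\beta-h}{p\beta-h}$, so that $0<pa<1$ in $(t_0,u_M)$. Almost everywhere in this interval,
\begin{equation}\label{ric}
\dot h\le\left[\kappa^pA(r,h)+pa\,\kappa^{p-1}(1-\kappa)\left(1-\frac{(n-1)h}{r}\right)\right]\dot r ,
\end{equation}
and $\dot r>0$.
\end{prop}

\begin{proof}
Fix a level at which all derivatives exist and \eqref{dots}--\eqref{holder} hold. By \eqref{flux}, $\Gamma=\beta t^p(I-\Pex)-tD$. Since $\Gamma>0$, \eqref{per} gives $\Pin\ge I-\Pex>0$. In particular $\dot r>0$, by \eqref{holder}. Let $k=D/(t^{p-1}\Pin)$. Then
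\[
0<\Gamma=t^p\bigl(\beta(I-\Pex)-k\Pin\bigr)\le t^p(\beta-k)(I-\Pex).
\]
Therefore $k<\beta$ and $\Gamma\le\theta^pI(\beta-k)$. By \eqref{Gh}, $k\le h$.

The function $W(k)=k^m(p\beta-k)$ is increasing on $[0,\beta]$ and decreasing on $[\beta,+\infty)$. Inequality \eqref{holder} reads $\Pin\le k^mt\dot\mu$. Hence
\begin{equation}\label{W}
p\beta t^{p-1}\Pin-D=t^{p-1}\Pin\,(p\beta-k)\le W(k)\,t^p\dot\mu .
\end{equation}
We insert this in \eqref{dGamma} and use $W(k)\le W(h)$ and $P(U_t)\ge I$:
\begin{equation}\label{one}
\frac{\dot\Gamma}{\theta^pI}\ge\kappa^p\left[\frac{(n-1)\beta}{r}-1-h^m(p\beta-h)\right]\dot r .
\end{equation}
On the other hand, $\Gamma=F^{p'}I^{-m}h^{-p'}(\beta-h)$ by \eqref{Gh}, and $\dot F/F=\kappa^{p-1}\dot r/h$. Logarithmic differentiation gives
\begin{equation}\label{two}
\frac{\dot\Gamma}{\theta^pI}=\left[p'\kappa^{p-1}\,\frac{\beta-h}{h}-\frac{\beta-h}{p-1}\,\frac{n-1}{r}\right]\dot r-\frac{p\beta-h}{(p-1)h}\,\dot h .
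\end{equation}
Note that $\frac{(p-1)h}{p\beta-h}=1-pa$ and $\frac{(p-1)\beta}{p\beta-h}=1-a$. Combining \eqref{one} and \eqref{two} and solving for $\dot h$, we get
\begin{align*}
\frac{\dot h}{\dot r}&\le pa\,\kappa^{p-1}+(1-pa)\kappa^p+(p-1)\kappa^ph^{p'}-\bigl(a+(1-a)\kappa^p\bigr)\frac{(n-1)h}{r}\\
&=\kappa^pA(r,h)+pa\,\kappa^{p-1}(1-\kappa)-a(1-\kappa^p)\frac{(n-1)h}{r}.
\end{align*}
By convexity $1-\kappa^p\ge p\kappa^{p-1}(1-\kappa)$, and \eqref{ric} follows.
\end{proof}

We now associate with $U_t$ the ball of radius
\[
\rho(t)=H^{-1}(h(t)),\qquad t\in[t_0,u_M).
\]
By Lemma \ref{radial} and \eqref{ends}, $\rho$ is absolutely continuous on compact subintervals, and
\begin{equation}\label{rho}
0<\rho\le R,\qquad \rho(t_0)=R,\qquad\lim_{t\to u_M}\rho(t)=0 .
\end{equation}
The function $\rho$ need not be monotone.

\begin{prop}\label{compare}
We have $\rho\le r$ in $[t_0,u_M)$. Moreover, for almost every $t\in(t_0,u_M)$,
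\begin{equation}\label{key}
-\frac{d}{dt}\Phi(\rho(t))\le\left(1-\frac{1-\kappa(t)}{(p')^2}\right)g(z(t))\,\dot\mu(t).
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1.} We prove that $\rho\le r$.

We have $1-(n-1)h/r\le A(r,h)$ and $\kappa^p+pa\kappa^{p-1}(1-\kappa)\le1$. So \eqref{ric} implies $\dot h\le A(r,h)^+\,\dot r$. Where $r\ge R$ there is nothing to prove. On the subinterval of $(t_0,u_M)$ where $r<R$, let $\eta=(h-H(r))^+$. Where $\eta>0$, equation \eqref{ode} and the positivity of $H'$ give
\[
\dot\eta\le\bigl(A(r,h)^+-A(r,H(r))\bigr)\dot r\le(p-1)\bigl(h^{p'}-H(r)^{p'}\bigr)\dot r\le p\beta^m\eta\,\dot r .
\]
Thus $\eta\,e^{-p\beta^mr}$ is nondecreasing in $t$. It is nonnegative and tends to $0$ as $t\to u_M$, so it vanishes. This proves $\rho\le r$ in $(t_0,u_M)$, and at $t_0$ by continuity.

\medskip
\textbf{Step 2.} Let
\[
y=\frac r{nh},\qquad\varepsilon=\frac{1-y}{p-1},\qquad\sigma=\frac{1-\kappa}{1+\varepsilon}.
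\]
By Step 1 and \eqref{constraint},
\begin{equation}\label{y}
\zeta(\rho)=\frac{\rho}{nh}\le y\le1,\qquad\text{while}\qquad z=\kappa^{p-1}y .
\end{equation}
We claim that
\begin{equation}\label{slow}
\dot h\le\kappa^p(1+\sigma)A(r,h)\,\dot r .
\end{equation}

The function $s\mapsto sA(s,h)$ is increasing. By Lemma \ref{radial} and \eqref{y},
\[
\frac{rA(r,h)}{h}\ge\frac{\rho A(\rho,h)}{h}\ge\zeta(\rho)^{-m}\ge y^{-m}=\Bigl(1-\frac\varepsilon m\Bigr)^{-m}\ge e^{\varepsilon}.
\]
Since $nh\ge r$, we deduce that
\begin{equation}\label{est1}
1-\frac{(n-1)h}{r}\le\frac hr\le e^{-\varepsilon}A(r,h).
\end{equation}
Next, divide \eqref{constraint} by $p\beta-h$ and use $\kappa^{-p}-1\ge p(\kappa^{-1}-1)$ and $h-r/n=(p-1)h\varepsilon$. The result is $pa(\kappa^{-1}-1)\le(1-pa)\varepsilon$. Therefore
\begin{equation}\label{est2}
\frac{pa}{\kappa}\le pa+(1-pa)\varepsilon\le\max\{1,\varepsilon\}\le\frac{e^\varepsilon}{1+\varepsilon}.
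\end{equation}
The last inequality holds because $e^\varepsilon\ge1+\varepsilon$ and $e^\varepsilon-\varepsilon-\varepsilon^2\ge1-\varepsilon^2/2+\varepsilon^3/6\ge1/3$. Inserting \eqref{est1} and then \eqref{est2} in \eqref{ric}, we obtain \eqref{slow}.

\medskip
\textbf{Step 3.} We prove \eqref{key}.

Since $z=\kappa^{p-1}y$, $p-y=(p-1)(1+\varepsilon)$ and $\kappa^{1-p}-1\ge(p-1)(1-\kappa)$, we have
\begin{equation}\label{cost}
g(z)=\kappa^p\left(1+\frac{p(\kappa^{1-p}-1)}{p-y}\right)g(y)\ge\kappa^p(1+p\sigma)\,g(\zeta(\rho)),
\end{equation}
where we also used \eqref{y} and the monotonicity of $g$. Furthermore, for $s\ge\rho$,
\[
\frac{\partial}{\partial s}\bigl(s^{1-n}A(s,h)\bigr)=-\frac{n-1}{s^{n+1}}\bigl(sA(s,h)-h\bigr)\le0,
\]
because $sA(s,h)\ge\rho A(\rho,h)>h$ by Lemma \ref{radial}. Hence $A(r,h)\le(r/\rho)^{n-1}A(\rho,h)$. Now $\dot h=A(\rho,h)\dot\rho$ with $A(\rho,h)>0$, so \eqref{slow} gives
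\[
\rho^{n-1}\dot\rho\le\kappa^p(1+\sigma)\,r^{n-1}\dot r .
\]
We multiply by $n\omega_n\,g(\zeta(\rho))$ and use \eqref{cost}:
\[
-\frac d{dt}\Phi(\rho)\le\frac{1+\sigma}{1+p\sigma}\,g(z)\,\dot\mu .
\]
Finally, $\varepsilon\le m$ implies $\sigma\ge(1-\kappa)/p'$, and so
\[
1-\frac{1+\sigma}{1+p\sigma}=\frac{(p-1)\sigma}{1+p\sigma}\ge\frac{(p-1)(1-\kappa)}{p'+p}=\frac{1-\kappa}{(p')^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Assume first \eqref{norm}. We integrate \eqref{key} over $(t_0,u_M)$. By \eqref{rho} the integral of the left-hand side is $\Phi(R)$, and Lemma \ref{lower} yields
\begin{equation}\label{deficit}
T(\Omega)-T(B_R)\ge\int_0^{t_0}g(z)\,\dot\mu\,dt+\frac1{(p')^2}\int_{t_0}^{u_M}(1-\kappa)\,g(z)\,\dot\mu\,dt\ \ge\ 0 .
\end{equation}

Suppose that $T(\Omega)=T(B_R)$, so that both integrals vanish. The first one gives $\mu(t_0)=|\Omega|$, hence $u\ge t_0$ in $\Omega$. Since $\dot\mu>0$ almost everywhere in $(t_0,u_M)$, the second one gives $\kappa\equiv1$ there. By continuity and \eqref{kappa}, $t_0=\theta(t_0)>0$ and $Z(t_0)=0$. Thus $u=t_0$ on $\partial\Omega$. Taking $\varphi=1$ in \eqref{weak} and recalling that $h(t_0)=\beta$, we find
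\[
\beta t_0^{p-1}P(\Omega)=\int_\Omega u^{p-1}\,dx=F(t_0)=\beta t_0^{p-1}I(t_0)=\beta t_0^{p-1}P(\Omega^\sharp).
\]
By Theorem \ref{iso}, the Lipschitz open set $\Omega$ is a ball.

Now let $\Omega$ be arbitrary, and let $B'$ be a ball with $\lambda(B')=\lambda(\Omega)$. After scaling, we apply the above to a component of $\Omega$ with the least eigenvalue. Any other component has positive torsional rigidity. We conclude that $T(\Omega)\ge T(B')$, with strict inequality unless $\Omega$ is a ball. So, if $\Omega$ is not a ball, \eqref{tball} shows that $B$ has a larger radius than $B'$, and $\lambda(B)<\lambda(B')=\lambda(\Omega)$. If $\Omega$ is a ball, it is a translate of $B$.
\end{proof}

\section{Proof of Theorems \ref{th2} and \ref{th3}}

To prove Theorem \ref{th2}, we use \eqref{deficit} to find one superlevel set which is nearly a ball and has almost the measure of $B_R$, or more. The information comes from the isoperimetric term in \eqref{dGamma}, which we have discarded so far.

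\begin{proof}[Proof of Theorem \ref{th2}]
Passing to a component with the least eigenvalue does not increase the left-hand side of \eqref{stab} and does not decrease the right-hand side. Both sides and $\beta R^{p-1}$ are invariant under scaling. We may therefore assume \eqref{norm}.

Let $\delta=T(\Omega)/T(B_R)-1$. We denote by $C$ constants depending only on $n,p,b$. The infimum in \eqref{stab} is at most $1$, so we may assume that $\delta$ is smaller than a suitable positive constant depending on $n,p,b$.

Let $\Lambda(s)$ be the first eigenvalue of $B_1$ with Robin parameter $s$. Then $\Lambda(s)/s$ is nonincreasing and $R^p=\Lambda(\beta R^{p-1})$. Hence
\[
\zeta(R)=\frac R{n\beta}=\frac{\Lambda(\beta R^{p-1})}{n\beta R^{p-1}}\ge\frac{\Lambda(b)}{nb}.
\]
Recalling that $R<R_D$, $\zeta<1$ and $g\le1$, we have
\begin{equation}\label{bounds}
\zeta(R)\ge\frac1C,\qquad\beta\le C,\qquad|B_R|\le\beta P(B_R),\qquad T(B_R)\le|B_R| .
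\end{equation}

\textbf{Step 1.} Let $t_1$ be the infimum of the levels $t\in(t_0,u_M)$ with $\kappa(t)\ge1/2$, and let $t_1=u_M$ if there is no such level. By \eqref{deficit},
\begin{equation}\label{tail}
\int_0^{t_1}g(z)\,\dot\mu\,dt\le2(p')^2\delta\,T(B_R).
\end{equation}
By \eqref{key}, the integral over the whole of $(0,u_M)$ is at least $T(B_R)$. Thus $t_1<u_M$ if $\delta$ is small. By continuity $\kappa(t_1)\ge1/2$, and in particular $t_1>0$.

Integrating \eqref{key} over $(t_0,t_1)$ and using \eqref{tail}, we get
\[
\zeta(R)^m\bigl(|B_R|-|B_{\rho(t_1)}|\bigr)\le\Phi(R)-\Phi(\rho(t_1))\le C\delta|B_R| .
\]
Since $\rho\le r$, it follows that
\begin{equation}\label{vol}
\mu(t_1)\ge(1-C\delta)|B_R| .
\end{equation}
The quotient $\mu/F$ is nonincreasing. By \eqref{y}, for $0<t<t_1$,
\[
g(z(t))\ge z(t)^m\ge\frac t{t_1}\,z(t_1)^m\ge\frac{t}{2t_1}\,\zeta(R)^m .
\]
Hence \eqref{tail} also gives
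\begin{equation}\label{tail2}
\int_0^{t_1}t^p\dot\mu\,dt\le C\delta\,t_1^p\,|B_R| .
\end{equation}

\textbf{Step 2.} For almost every $t\in(0,u_M)$,
\[
p\beta t^{p-1}\Pin-D\le W(\beta)\,t^p\dot\mu=(p-1)\beta^{p'}t^p\dot\mu .
\]
Indeed, if the left-hand side is positive, then $\Pin>0$ and $k=D/(t^{p-1}\Pin)<p\beta$, so the computation \eqref{W} applies. We integrate \eqref{dGamma} over $(0,t_1)$. Since $\int_0^{t_1}\dot\Gamma\,dt=-\Gamma(t_1)\le0$ and $\dot I\ge0$, we obtain from \eqref{bounds} and \eqref{tail2}
\[
\beta\int_0^{t_1}p\,t^{p-1}\bigl(P(U_t)-I(t)\bigr)\,dt\le\bigl(1+(p-1)\beta^{p'}\bigr)\int_0^{t_1}t^p\dot\mu\,dt\le C\delta\,t_1^p\,\beta P(B_R).
\]
So there is $t_2\in(0,t_1)$ with $P(U_{t_2})-I(t_2)\le C\delta P(B_R)$. By \eqref{vol}, $P(B_R)\le CI(t_2)$. Let $s=r(t_2)$. Theorem \ref{iso} provides $x_0\in\R^n$ such that
\[
|B_s(x_0)\setminus\Omega|\le|B_s(x_0)\setminus U_{t_2}|\le C\sqrt\delta\,|B_s| .
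\]
If $s\le2R$, this and \eqref{vol} give $|B_R(x_0)\setminus\Omega|\le C\sqrt\delta\,|B_R|$. If $s>2R$, then by Fubini's theorem the mean of $|B_R(x)\setminus\Omega|$ over $x\in B_{s-R}(x_0)$ is at most
\[
|B_R|\,\frac{|B_s(x_0)\setminus\Omega|}{|B_{s-R}|}\le C\sqrt\delta\,|B_R| .
\]
In both cases \eqref{stab} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Note that $\gamma_*=1/(n+m)<p-1$. We first study the functional on balls. The quantity
\[
G(s)=\frac{\lambda(B_s)^m\,T(B_s)}{|B_s|}
\]
is invariant under the scaling of Section 2. By Lemma \ref{lower}, it equals the mean of $g(\zeta(|x|))$ over the centered ball of radius $s\lambda(B_s)^{1/p}$. This radius is nondecreasing in $s$ by \eqref{lball}, and $g\circ\zeta$ is decreasing. Hence $G$ is nonincreasing. By \eqref{tball},
\begin{equation}\label{mono}
\lambda(B_s)T(B_s)^{\gamma_*}=C(n,p,\beta)\,G(s)^{p-1}q(s)^{-(p-1-\gamma_*)} .
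\end{equation}

Let $0<\gamma\le\gamma_*$. Write $\Omega^\sharp=B_{R_0}$, choose $R$ with $\lambda(B_R)=\lambda(\Omega)$, and let $\delta=T(\Omega)/T(B_R)-1\ge0$. We have $R\le R_0$. This is the Faber--Krahn inequality, and it also follows from the inequality $\rho(t_0)\le r(t_0)$ in Proposition \ref{compare}. Using \eqref{mono} and $T(B_R)\le T(B_{R_0})$, we get
\[
\frac{\lambda(\Omega)T(\Omega)^\gamma}{\lambda(\Omega^\sharp)T(\Omega^\sharp)^\gamma}
\ge(1+\delta)^\gamma\left(\frac{q(R_0)}{q(R)}\right)^{p-1-\gamma_*}
\ge1+c\left(\min\{\delta,1\}+1-\frac R{R_0}\right).
\]
On the other hand, Theorem \ref{th2} with $b=\beta R_0^{p-1}$ gives
\[
\alpha(\Omega)=2\min_x\frac{|B_{R_0}(x)\setminus\Omega|}{|B_{R_0}|}\le2n\left(1-\frac R{R_0}\right)+C\sqrt{\min\{\delta,1\}} .
\]
These two estimates prove the first assertion.

Let now $\gamma>\gamma_*$. We use the same kind of sets as \cite{BCS}. Fix $s<R_0$, and let $\Omega_N$ be the union of $B_s$ and $N$ equal balls, all with disjoint closures, such that $|\Omega_N|=|B_{R_0}|$. For $N$ large, $\lambda(\Omega_N)=\lambda(B_s)$, and a constant test function shows that $\lambda(B_s)\le n\beta/s$. By \eqref{tball}, $T(\Omega_N)\to T(B_s)\le Cs^{n+m}$ as $N\to+\infty$. The infimum is therefore at most $Cs^{\gamma(n+m)-1}$, which tends to $0$ as $s\to0$.
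\end{proof}

\section{Remarks and open problems}

\begin{remark}\label{sharp}
The sets $\Omega_N$ just used have the same eigenvalue as $B_s$, and $T(\Omega_N)\to T(B_s)$, while $|\Omega_N|-|B_s|$ is a positive constant. So the left-hand side of \eqref{stab} cannot control $|\Omega\setminus B_R(x)|$.

The exponent $2$ in Theorems \ref{th2} and \ref{th3} is optimal. To see this, let $L_s=\operatorname{diag}(e^s,e^{-s},1,\dots,1)$ and $E_s=L_sB_1$, so that $\alpha(E_s)\ge c|s|$ for small $s$. If $v_1$ is the radial first eigenfunction of $B_1$, the Rayleigh quotient of $v_1\circ L_s^{-1}$ is a smooth even function of $s$. Thus $\lambda(E_s)\le\lambda(B_1)+Cs^2$. By \eqref{lball} and the Faber--Krahn inequality, the ball with the same eigenvalue as $E_s$ has radius between $1-Cs^2$ and $1$. Moreover $T(E_s)\le T(B_1)$, by the Saint-Venant inequality \cite{BG,AGM}. Both deficits are therefore $O(s^2)$, while both asymmetries are at least $c|s|$.
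\end{remark}

\begin{remark}
Theorem \ref{th1} connects two classical inequalities. As $\beta\to+\infty$, the quantities in \eqref{def} converge to their Dirichlet counterparts, and we recover the inequality of Kohler-Jobin and Brasco for the first eigenvalue. As $\beta\to0$, on a connected set we have $\lambda(\Omega)/\beta\to P(\Omega)/|\Omega|$ and $\beta T(\Omega)^{p-1}\to|\Omega|^p/P(\Omega)$, and the limit of Theorem \ref{th1} is the isoperimetric inequality. The threshold $\gamma_*$ is dictated by the scaling of this second limit.
\end{remark}

\begin{open}
The following questions are not settled by the present method.
\begin{itemize}
\item In the Dirichlet case, the eigenvalue can be replaced by the best constant of any subcritical Poincar\'e--Sobolev inequality \cite{Br}. For which exponents does the same hold under Robin boundary conditions? Our proof uses the homogeneity of the eigenvalue equation.
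\item The constant obtained in Theorem \ref{th2} is uniform as $\beta\to0$, but degenerates as $\beta\to+\infty$, because the proof only exploits the superlevel sets close to the boundary. Can it be chosen independent of $b$?
\end{itemize}
\end{open}

\end{document}
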